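\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cI}{\mathcal{I}}

\begin{document}

\begin{center}
{\Large\bf Dominant property for tensors quadratic in the Weyl tensor,
in every dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The dominant property makes the Bel-Robinson tensor $B$ the standard measure
of gravitational energy in a small vacuum region. We determine, in every
dimension $n\geq4$, all rank four tensors with this property that are built
from the metric and two Weyl tensors. They are combinations of the three index
permutations of $B$. They form a single ray for $n=4,5$, a triangular cone for
$n=6$, a circular cone for $n=7,8$, and a cone bounded by an explicit cubic for
$n\geq9$. For every $n\geq6$ a negative coefficient is allowed, so $B$ is not
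unique, even up to permutations and positive sums. In four dimensions we also
show that the proposed alternative $B+sS$, $s\neq0$, is dominant only at
Petrov types N and O, where $S$ vanishes.
\end{abstract}

\section{Introduction}
The equivalence principle leaves no room for a local density of gravitational
energy, so one works with quasi-local quantities. For a small vacuum sphere
these are governed by tensors quadratic in the Weyl
curvature~\cite{Horowitz,Szabados}. The best known is the Bel-Robinson tensor
$B$~\cite{Bel}. It is dominant: its contraction with any four future-pointing
causal vectors is non-negative. Senovilla~\cite{Senovilla} treated $B$ and its
dominance in arbitrary dimension $n$; spinor and Clifford algebra proofs are
given in~\cite{Bergqvist,Pozo}. The tensor is completely symmetric for $n=4,5$
but not for $n\geq6$~\cite{Senovilla,Edgar}. In the latter case its index
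permutations give three tensors, and their non-negative combinations are again
dominant.

Is there any other choice? The literature contains two opposite answers.
So~\cite{So2016} proposed that in four dimensions $B+sS$ is dominant for small
$s\neq0$, where $S$ is a tensor occurring in the expansion of
pseudotensors~\cite{MTW,Deser}. A small sphere version was pursued
in~\cite{So2018}. On the other hand, $B$ has been described as the only dominant
tensor quadratic in the Weyl tensor, both in four dimensions~\cite{So2010} and
in every dimension~\cite{JSS,Wang}. The last two papers refer
to~\cite{Senovilla}, where the uniqueness concerns the weights in a construction
by Hodge duals and the completely symmetric part of the result. Senovilla also
remarked that a combination of dominant tensors with a negative coefficient may
in particular cases stay dominant. To our knowledge the full set of dominant
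tensors has not been determined.

We determine it in Theorem 1. The expected uniqueness holds for $n=4,5$. For
every $n\geq6$ there are dominant tensors beyond the non-negative combinations,
and we find the exact boundary. Theorem 2 settles the proposal $B+sS$ for each
individual Weyl tensor. The proofs use two-component
spinors~\cite{PenroseRindler} in all dimensions, which is possible because four
null vectors always lie in a four-dimensional Lorentzian subspace.

\section{Dominant energy condition for quadratic tensors}
The signature is $(-+\cdots+)$, and $C$ is any tensor with the algebraic
symmetries of the Weyl tensor. Put
$Z_{\alpha\beta}=C_{\alpha\rho\tau\kappa}C_\beta{}^{\rho\tau\kappa}$,
$C^2=Z^\alpha{}_\alpha$ and
$Y_{\alpha\beta\lambda\sigma}=C_{\alpha\beta\rho\tau}C_{\lambda\sigma}{}^{\rho\tau}$.
The two tensors mentioned above are
\begin{align}
B_{\alpha\beta\lambda\sigma}:={}&
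C_{\alpha\rho\lambda\tau}C_\beta{}^\rho{}_\sigma{}^\tau
+C_{\alpha\rho\sigma\tau}C_\beta{}^\rho{}_\lambda{}^\tau\nonumber\\
&-\tfrac12g_{\alpha\beta}Z_{\lambda\sigma}
-\tfrac12g_{\lambda\sigma}Z_{\alpha\beta}
+\tfrac18g_{\alpha\beta}g_{\lambda\sigma}C^2,\label{B}\\
S_{\alpha\beta\lambda\sigma}:={}&
Y_{\alpha\lambda\beta\sigma}+Y_{\alpha\sigma\beta\lambda}
+\tfrac14g_{\alpha\beta}g_{\lambda\sigma}C^2 .
\end{align}
Since $B_{\alpha\beta\lambda\sigma}=B_{(\alpha\beta)(\lambda\sigma)}
=B_{\lambda\sigma\alpha\beta}$, the permutations of $B$ are
\[
B_1=B_{\alpha\beta\lambda\sigma},\qquad
B_2=B_{\alpha\lambda\beta\sigma},\qquad
B_3=B_{\alpha\sigma\beta\lambda}.
\]

A \emph{quadratic tensor} $T$ is a linear combination, with constant real
coefficients, of rank four terms formed from two factors $C$ and the metric.
No index symmetry, trace condition or conservation law is imposed. Terms
containing the volume form are not considered. We call $T$ \emph{dominant at}
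$C$ if $T(u_1,u_2,u_3,u_4)\geq0$ for all future-pointing causal vectors $u_r$,
and \emph{dominant} if this holds for every $C$. For $c=(c_1,c_2,c_3)$ let
\[
\sigma_1=c_1+c_2+c_3,\qquad \sigma_2=c_1c_2+c_2c_3+c_3c_1,\qquad
\sigma_3=c_1c_2c_3 .
\]

\medskip\noindent{\bf Theorem 1.} {\it A quadratic tensor in dimension $n\geq4$
is dominant if and only if it equals $c_1B_1+c_2B_2+c_3B_3$ with}
\begin{equation}\label{main}
\begin{array}{ll}
n=4,5: & \sigma_1\geq0\quad(\text{here }B_1=B_2=B_3),\\[2pt]
n=6: & c_1+c_2\geq0,\quad c_2+c_3\geq0,\quad c_3+c_1\geq0,\\[2pt]
n=7,8: & \sigma_1\geq0,\quad\sigma_2\geq0,\\[2pt]
n\geq9: & \sigma_1\geq0,\quad\sigma_2\geq0,\quad
(n-5)(n-8)\sigma_3+(n-4)\sigma_1\sigma_2\geq0 .
\end{array}
\end{equation}
{\it For $n\geq6$ the tensors $B_1,B_2,B_3$ are linearly independent.}

\medskip\noindent{\bf Theorem 2.} {\it Let $n=4$ and $s\neq0$. Then $B+sS$ is
dominant at $C$ if and only if $C$ has Petrov type N or O. In those cases
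$S=0$.}

\medskip
We first fix the notation for the proofs. A future causal vector is a sum of
future null vectors, so we may take the $u_r$ null. They lie in a
four-dimensional Lorentzian subspace $V$. Write complex vectors of $V$ as sums
of spinor products $\xi\bar\eta$, with
\[
g(\xi\bar\eta,\xi'\bar\eta')=-\br{\xi\xi'}\overline{\br{\eta\eta'}},
\qquad \br{\xi\xi'}=\xi^0\xi'^1-\xi^1\xi'^0 .
\]
Then $u_r=\xi_r\bar\xi_r$, and we abbreviate $\xi_r$ to its label $r$. Thus
$d_{12}:=-g(u_1,u_2)=|\br{12}|^2$. Throughout, $(i,j,k)$ is a cyclic permutation
of $(1,2,3)$. Set
\[
p_1=\br{12}\br{34},\quad p_2=\br{13}\br{42},\quad p_3=\br{14}\br{23},\quad
P_i=|p_i|^2,\quad q_i=p_k-p_j .
\]
The identity
\begin{equation}\label{schouten}
\br{12}\xi_3+\br{31}\xi_2+\br{23}\xi_1=0
\end{equation}
gives $p_1+p_2+p_3=0$. Every complex triple with zero sum occurs: the spinors
$(1,0),(0,1),(a,b),(a',b')$ give $p_2=a'b$ and $p_3=-ab'$. Every real triple with
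zero sum occurs for real spinors, and then the $u_r$ lie in a three-dimensional
Lorentzian subspace. The substitution $2\to3\to4\to2$ advances the index $i$
cyclically on $p_i$, $q_i$ and $B_i$.

On a form $F$ of degree $p$ define the quadratic form
\[
Q_{uv}(F)=2(\iota_uF,\iota_vF)-g(u,v)(F,F),\qquad
(F,F)=\tfrac1{p!}F_{\alpha\cdots}F^{\alpha\cdots},
\]
and write $Q_{12}$ for $Q_{u_1u_2}$. Expansion of the product gives the
superenergy construction of~\cite{Senovilla},
\begin{equation}\label{QQ}
B(u_1,u_2,u_3,u_4)=\tfrac12(Q_{12}\otimes Q_{34})(C),
\end{equation}
where each factor acts on one antisymmetric index pair of $C$. Let $l,l'$ be
future null vectors with $g(l,l')=-1$, and let $I,J$ label an orthonormal basis
of their orthogonal complement. For a two-form one finds
\begin{equation}\label{Qnull}
Q_{ll}(F)=2\sum_IF_{lI}^2,\qquad
Q_{ll'}(F)=F_{ll'}^2+\sum_{I<J}F_{IJ}^2 .
\end{equation}

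\section{Dominant energy condition for $B+sS$}
Let $n=4$ and let $\Psi_{ABCD}$ be the Weyl spinor. Define the invariant
$\cI=\Psi_{ABCD}\Psi^{ABCD}$ and the symmetric spinor $H$ by
\[
\Psi_{ABEF}\Psi_{CD}{}^{EF}=H_{ABCD}
+\tfrac16\cI(\epsilon_{AC}\epsilon_{BD}+\epsilon_{AD}\epsilon_{BC}).
\]
The quartic $H(\xi\xi\xi\xi)$ is twice the determinant of the bilinear form
$\Psi(\xi\xi\,\cdot\,\cdot)$. It is therefore the Hessian of
$\Psi(\xi\xi\xi\xi)$ up to a constant. It vanishes identically exactly when
$\Psi$ is a fourth power, that is, for types N and O.

Let $Y_1=Y(u_1,u_2,u_3,u_4)$, and let $Y_2,Y_3$ be its images under
$2\to3\to4\to2$. Inserting
$C_{abcd}=\Psi_{ABCD}\bar\epsilon_{A'B'}\bar\epsilon_{C'D'}+\text{c.c.}$ gives
\begin{equation}\label{four}
B_i=4|\Psi(1234)|^2,\quad C^2=8\re\cI,\quad
Y_i=4\re\big[\big(H(1234)+\tfrac16\cI q_i\big)\bar p_i\big].
\end{equation}
We have $S=Y_3-Y_2+\frac14C^2P_1$ and
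$q_3\bar p_3-q_2\bar p_2=2P_1-P_2-P_3$. Hence
\begin{equation}\label{BsS}
B+sS=4|\Psi(1234)|^2+4s\re\big[H(1234)\bar q_1\big]
+\tfrac23s(5P_1-P_2-P_3)\re\cI .
\end{equation}

\noindent{\it Proof of Theorem 2.} For types N and O we have $H=0$ and $\cI=0$,
so $S=0$ and the claim follows. Suppose now that $H\neq0$ and that $B+sS$ is
dominant at $C$.

Take any $o$ with $\Psi(oooo)\neq0$, and choose $\iota$ with $\br{o\iota}=1$ and
$\Psi(ooo\iota)=0$. For the spinors $(o+\zeta\iota,\iota,o,o)$ we get
$p=(0,-\zeta,\zeta)$, so (\ref{BsS}) equals
\[
8s\re\big[H(ooo\iota)\bar\zeta\big]+O(|\zeta|^2).
\]
The phase of $\zeta$ is free, so $H(ooo\iota)=0$. Thus the ratio
$H(\xi\xi\xi\xi)/\Psi(\xi\xi\xi\xi)$ has zero derivative at $o$ along $\iota$. By
homogeneity it also has zero derivative along $o$. Since $o$ was arbitrary,
$H=\kappa\Psi$ with a constant $\kappa\neq0$.

Choose $\xi$ for which $\Psi(\xi\xi\,\cdot\,\cdot)$ is non-degenerate. There are
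then $\eta,\eta'$, neither proportional to $\xi$, with
$\Psi(\xi\xi\eta\eta')=0$. Put $P=|\br{\xi\eta}\br{\xi\eta'}|^2>0$. On
$(\xi,\xi,\eta,\eta')$ and $(\xi,\eta,\xi,\eta')$ the expression (\ref{BsS})
takes the values $-\frac43sP\re\cI$ and $\frac83sP\re\cI$. Hence $\re\cI=0$, and
\[
B+sS=4|\Psi(1234)|^2+4s\re\big[\kappa\Psi(1234)\bar q_1\big].
\]
Now vary $\eta'$ slightly in the first quadruple. The number $\Psi(1234)$ takes
all small complex values, while $q_1$ stays near a non-zero value. The right
side therefore becomes negative somewhere, a contradiction. $\square$

\medskip
The Schwarzschild field gives a concrete example. In the static orthonormal
frame, with $e_1$ radial, take the null vectors
\[
u=(1,0,1,0),\qquad v=(1,1,0,0),\qquad w=(5,3,-4,0).
\]
The components listed in~\cite{So2016} give
\[
(B+sS)(u,u,v,w)=-72s\,M^2r^{-6},\qquad
(B+sS)(u,v,u,w)=144s\,M^2r^{-6}.
\]
One of these is negative for each $s\neq0$, including the Landau-Lifshitz value
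$s=\frac1{14}$. The interval $[-\frac1{14},\frac14]$ of~\cite{So2016} comes from
comparing components in one frame. That test is necessary for dominance but
not sufficient.

\section{Reduction to the permutations of $B$}\label{reduce}
We show that a dominant quadratic tensor is a combination of the $B_i$.

Since $C$ is traceless, every contraction joins the two factors. Each factor
thus keeps zero, one or two free indices. By the cyclic identity, the first two
cases give multiples of $C^2$ and $Z$. In the third case,
$C_{\alpha\beta\rho\tau}=C_{\alpha\rho\beta\tau}-C_{\alpha\tau\beta\rho}$ reduces
every term to permutations of
$D_{\alpha\beta\lambda\sigma}=C_{\alpha\rho\beta\tau}C_\lambda{}^\rho{}_\sigma{}^\tau$.
This tensor satisfies
\[
D_{\alpha\beta\lambda\sigma}=D_{\beta\alpha\sigma\lambda}
=D_{\lambda\sigma\alpha\beta},\qquad
D_{\alpha\beta\lambda\sigma}-D_{\alpha\beta\sigma\lambda}
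=\tfrac12Y_{\alpha\beta\lambda\sigma}.
\]
Modulo the $Y_i$ there is one tensor $D_i$ for each pairing of the four indices.
Modulo also the terms containing $Z$ and $C^2$, we have $B_i=D_j+D_k$. So, with
$\hat Z=Z-\frac14C^2g$, every quadratic tensor has the form
\begin{equation}\label{general}
T=\sum_i\big(c_iB_i+y_iY_i+t_iC^2P_i\big)
+z_{12}\,g(u_1,u_2)\hat Z(u_3,u_4)+\cdots,
\end{equation}
with one coefficient $z_{rr'}=z_{r'r}$ for each of the six pairs. Assume that
$T$ is dominant.

\medskip\noindent{\it The coefficients $y_i$ and $t_i$.} Take a Weyl tensor of $V$
and extend it by zero. The four-dimensional identity $Z=\frac14C^2g$ gives
$\hat Z=0$ on $V$. By (\ref{four}),
\begin{gather*}
T=4\sigma_1|\Psi(1234)|^2+\re\big[aH(1234)+b\,\cI\big],\\
a=4\sum_iy_i\bar p_i,\qquad
b=\tfrac23\sum_iy_iq_i\bar p_i+8\sum_it_iP_i .
\end{gather*}
Fix four non-zero spinors and consider the complex hyperplane $\Psi(1234)=0$.
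Multiplying $\Psi$ by $e^{\ii\varphi}$ multiplies the square bracket by
$e^{2\ii\varphi}$. Dominance therefore forces the bracket to vanish on this
hyperplane.

Choose $o$ not proportional to any $\xi_r$, and let
$\Psi(\xi\xi\xi\xi)=\br{o\xi}^3\br{\eta\xi}$. Then $\Psi(1234)$ is linear in $\eta$
and is non-zero at $\eta=o$. So it vanishes for some $\eta$ independent of $o$.
This $\Psi$ has type III, so $\cI=0$ and $H(\xi\xi\xi\xi)$ is a non-zero multiple
of $\br{o\xi}^4$. Hence $H(1234)\neq0$ and $a=0$. The non-degenerate quadratic
form $\cI$ on $\mathbb C^5$ cannot vanish on a hyperplane, so $b=0$ as well.

This holds for all triples $p$ with zero sum. From $a=0$ we get $y_1=y_2=y_3$.
Since $\sum q_i\bar p_i=6\ii\operatorname{Im}(p_1\bar p_2)$, the imaginary part of
$b$ gives $y_i=0$. The permutations of $p=(0,1,-1)$ then give $t_i=0$. Finally
$\sigma_1\geq0$. This proves Theorem 1 for $n=4$.

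\medskip\noindent{\it The coefficients $z_{rr'}$.} Let $n\geq5$, and take $l,l'$ as
in (\ref{Qnull}); their complement has dimension at least three. We use
\[
(\theta\wedge\delta)_{IJKL}=\theta_{IK}\delta_{JL}+\theta_{JL}\delta_{IK}
-\theta_{IL}\delta_{JK}-\theta_{JK}\delta_{IL}.
\]
Here and below, components that do not follow from the listed ones by symmetry
are zero. For a symmetric traceless $\theta\neq0$ and real $\varepsilon$,
\begin{equation}\label{test}
C_{lIlJ}=\varepsilon\theta_{IJ},\qquad C_{lIl'J}=\theta_{IJ},\qquad
C_{IJKL}=\frac2{n-4}(\theta\wedge\delta)_{IJKL}
\end{equation}
is a Weyl tensor. By (\ref{QQ}) and (\ref{Qnull}) it has $B(l,l,l,l')=0$, while
$\hat Z(l,l)=-4\varepsilon\theta_{IJ}\theta_{IJ}$ takes both signs. Placing $l'$ in
slot $r$ and $l$ in the other slots gives
\begin{equation}\label{z}
\sum_{r'\neq r}z_{rr'}=0\qquad(r=1,2,3,4).
\end{equation}

Next take a traceless $\tau_{IJK}=\tau_{I[JK]}\neq0$ with $\tau_{[IJK]}=0$. An
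example is $\theta_{IL}\epsilon_{LJK}$ on a three-dimensional subspace. The Weyl
tensor $C_{lIJK}=\tau_{IJK}$, $C_{l'IJK}=\varepsilon\tau_{IJK}$ has
\[
B(l,l,l',l')=B(l,l',l,l')=0,\qquad
\hat Z(l,l')=-\varepsilon\tau_{IJK}\tau_{IJK}.
\]
So $T(l,l,l',l')\geq0$ gives $z_{13}+z_{14}+z_{23}+z_{24}=0$. Adding (\ref{z}) for
$r=1$ and $r=2$ then yields $z_{12}=0$. The same argument applies to every pair,
and therefore $T=\sum c_iB_i$.

\section{Dominant energy condition for $c_1B_1+c_2B_2+c_3B_3$}
Let $n\geq5$, and put $m=n-4$ and $\nu=n-5$. From now on $a,b,c,d$ are indices
in $V$, and $I,J,K,L$ label an orthonormal basis of the $m$-dimensional space
$N=V^\perp$.

\subsection{Splitting of the Bel-Robinson tensor}
For a two-form $F$ on $V$ and a dyad with $\br{o\iota}=1$, define
\[
F[\xi\xi']=\tfrac12\big\{F(\xi\bar o,\xi'\bar\iota)+F(\xi'\bar o,\xi\bar\iota)\big\},
\]
and let $F[\overline{\xi\xi'}]$ denote the conjugate functional. For real $F$,
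\[
F(\xi\bar\eta,\xi'\bar\eta')=F[\xi\xi']\overline{\br{\eta\eta'}}
+\overline{F[\eta\eta']}\br{\xi\xi'} .
\]
For a real one-form $v$ and a real two-form $F$ on $V$ we have
\begin{equation}\label{Qspin}
Q_{12}(v)=2|v(1\bar2)|^2,\qquad Q_{12}(F)=4|F[12]|^2 .
\end{equation}
For $\br{12}=1$ this is read off in the null tetrad built from $\xi_1,\xi_2$. The
general case follows by scaling and continuity. On a two-form of the whole space,
\[
Q_{12}(F)=Q_{12}(F_{ab})+\sum_IQ_{12}(F_{aI})+d_{12}\sum_{I<J}F_{IJ}^2 .
\]
Hence (\ref{QQ}) becomes
\begin{align}
2B_1={}&(Q_{12}\otimes Q_{34})(C_{abcd})
+\sum_{I,J}(Q_{12}\otimes Q_{34})(C_{aIbJ})
+P_1\sum_{I<J,\,K<L}C_{IJKL}^2\nonumber\\
&+\Big\{\sum_I(Q_{12}\otimes Q_{34})(C_{abcI})
+d_{34}\sum_{I<J}Q_{12}(C_{abIJ})\nonumber\\
&\qquad+d_{34}\sum_{I,\,J<K}Q_{12}(C_{aIJK})+(12\leftrightarrow34)\Big\}.
\label{split}
\end{align}
To evaluate the products we use (\ref{Qspin}) and the following rule. If $L,L'$
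are complex linear functionals on real spaces, the tensor product of the forms
$|L|^2$ and $|L'|^2$ is $\frac12(|L\otimes L'|^2+|L\otimes\bar L'|^2)$.

Decompose the $N$ indices of $C$ into traces and traceless parts, and expand
the traceless parts in orthonormal bases. Then $C$ is a sum of Weyl tensors of
the six kinds (a)--(f) below. Within each kind, the vanishing of the Ricci
contraction fixes the trace terms. Different summands are orthogonal in their
$N$ indices, so (\ref{split}) contains no cross terms between them. It is
therefore enough to treat each kind separately. In each case we compute $B_1$;
the other two follow by relabelling. A term whose numerator is forced to vanish
in low dimension is omitted.

\medskip\noindent{\bf(a)} Let $R=W+\frac12\Phi\wedge g+\frac\mu6g\wedge g$ be a
curvature tensor of $V$. Here $W$ is a Weyl tensor with spinor $\Psi$, and $\Phi$
is symmetric and traceless. Its Ricci tensor is $h=\Phi+\mu g$. Take
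\[
C_{abcd}=R_{abcd},\qquad C_{aIbJ}=-\frac1mh_{ab}\delta_{IJ},\qquad
C_{IJKL}=\frac{2\mu}{m\nu}(\delta\wedge\delta)_{IJKL},
\]
with $\mu=0$ if $m=1$. Put $\psi=2\Psi(1234)$, $f_1=\Phi(1\bar3,2\bar4)$ and
$\pi_1=\br{12}\overline{\br{34}}$. Define $f_2,f_3,\pi_2,\pi_3$ by
$2\to3\to4\to2$. Note that $|\pi_i|^2=P_i$, and that
$\Phi(\xi\bar\eta,\xi'\bar\eta')$ is symmetric in $\xi,\xi'$ and in $\eta,\eta'$.
Substitution gives
\begin{gather*}
2R[12,34]=\psi+\tfrac13\mu q_1,\qquad 2R[12,\overline{34}]=f_1,\\
h(1\bar2,3\bar4)=f_2+\mu\pi_2,\qquad h(1\bar2,4\bar3)=f_3-\mu\pi_3 .
\end{gather*}
Therefore
\begin{equation}\label{a}
B_i=\big|\psi+\tfrac13\mu q_i\big|^2+|f_i|^2
+\frac{|f_j+\mu\pi_j|^2+|f_k-\mu\pi_k|^2}m+\frac{4\mu^2P_i}{m\nu}.
\end{equation}

\noindent{\bf(b)} Let $e$ be a unit vector of $N$, and let
$G_{abc}=G^0_{abc}+g_{ac}v_b-g_{bc}v_a$. Here $G^0_{abc}=G^0_{[ab]c}$ is traceless
and $G^0_{[abc]}=0$. Take
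\[
C_{abcI}=G_{abc}e_I,\qquad
C_{aJKL}=-\frac3\nu v_a(e_K\delta_{JL}-e_L\delta_{JK}),
\]
with $v=0$ if $m=1$. The number $\chi_4=2G^0[12,3\bar4]$ is symmetric in $1,2,3$.
Put
\[
a_{41}=\br{12}v(3\bar4),\qquad a_{42}=\br{31}v(2\bar4),\qquad
a_{43}=\br{23}v(1\bar4).
\]
For $r=1,2,3$ define $\chi_r$ and $a_{ri}$ by applying the double transposition
of the labels that exchanges $r$ and $4$. These permutations fix each $B_i$. By
(\ref{schouten}), $\sum_ia_{ri}=0$ for each $r$. Substitution gives
$2G[12,3\bar4]=\chi_4+a_{42}-a_{43}$, and so
\begin{equation}\label{b}
B_i=\frac12\sum_{r=1}^4\Big(|\chi_r+a_{rj}-a_{rk}|^2+\frac9\nu|a_{ri}|^2\Big).
\end{equation}

\noindent{\bf(c)} Let $m\geq2$, and let $\theta$ be symmetric and traceless with
$\theta_{IJ}\theta_{IJ}=1$. With $h=\Phi+\mu g$ as in (a), take
\[
C_{aIbJ}=h_{ab}\theta_{IJ},\qquad
C_{IJKL}=-\frac{4\mu}{m-2}(\theta\wedge\delta)_{IJKL},
\]
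with $\mu=0$ if $m=2$. Since $\sum_{I<J,K<L}(\theta\wedge\delta)_{IJKL}^2=m-2$,
\begin{equation}\label{c}
B_i=|f_j+\mu\pi_j|^2+|f_k-\mu\pi_k|^2+\frac{8\mu^2P_i}{\nu-1}.
\end{equation}

\noindent{\bf(d)} Let $m\geq2$, and let $\omega$ be a two-form of $N$ with
$\sum_{I<J}\omega_{IJ}^2=1$. Take $C_{abIJ}=F_{ab}\omega_{IJ}$ and
$C_{aIbJ}=\frac12F_{ab}\omega_{IJ}$. Put
\[
X_1=F[12]\overline{\br{34}},\qquad X_1'=\overline{F[34]}\br{12},\qquad
U_1=F[34]\br{12},
\]
and define the others by $2\to3\to4\to2$. Let $M_i=|X_i|^2+|X_i'|^2$. We have
$F(1\bar2,3\bar4)=X_2'-X_2$ and $F(1\bar2,4\bar3)=X_3+X_3'$, so
\[
B_i=2M_i+\tfrac12\big(|X_j-X_j'|^2+|X_k+X_k'|^2\big).
\]
By (\ref{schouten}), $F[12]\br{34}=U_3-U_2$. Thus $M_i=|U_k-U_j|^2+|U_i|^2$, which
gives $M_j+M_k-M_i=|U_j+U_k-U_i|^2$. It follows that
\begin{equation}\label{d}
B_j+B_k-B_i=|U_j+U_k-U_i|^2+|X_j+X_j'|^2+|X_k-X_k'|^2\geq0 .
\end{equation}

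\noindent{\bf(e)} Let $m\geq3$ and $C_{aIJK}=v_a\tau_{IJK}$, with $\tau$ as in
Section~\ref{reduce} and $\sum_{I,J<K}\tau_{IJK}^2=1$. Then
$B_i=\frac12\sum_r|a_{ri}|^2$.

\medskip\noindent{\bf(f)} Let $m\geq4$ and let $C$ be a Weyl tensor of $N$. Then
$B_i=\frac18C^2P_i$.

\medskip
For $n=5$ only (a) and (b) occur, with $\mu=0$ and $v=0$. Formulas (\ref{a}) and
(\ref{b}) then give $B_1=B_2=B_3\geq0$, which completes that case. From here on
$n\geq6$.

\subsection{Necessity of the conditions}
Let $\Gamma$ be the set of real triples $w$ such that $\sum w_i|z_i|^2\geq0$
whenever $z_1+z_2+z_3=0$. Eliminating $z_3$ leaves a real symmetric $2\times2$
matrix. So it does not matter whether the $z_i$ are real or complex. The
matrix has diagonal entries $w_1+w_3$, $w_2+w_3$ and determinant $\sigma_2(w)$.
Also $(w_i+w_j)(w_i+w_k)=\sigma_2(w)+w_i^2$, so the three pair sums have a common
sign when $\sigma_2(w)\geq0$. Therefore
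\[
\Gamma=\{w:\ \sigma_1(w)\geq0,\ \sigma_2(w)\geq0\},
\]
and every $w\in\Gamma$ has non-negative pair sums.

Let $T=\sum c_iB_i$ be dominant. Suppose that $C\neq0$ is a Weyl tensor of a
spacelike subspace orthogonal to all the $u_r$. Then (\ref{B}) gives
$B_i=\frac18C^2P_i$ with $C^2>0$. Such a $C$ exists when the subspace has
dimension at least four.

For $n\geq6$ we may take the $u_r$ to be $l,l,l',l'$ in any order. The triple
$(P_1,P_2,P_3)$ is then any permutation of $(0,1,1)$. This shows that the $B_i$
are independent and that $c_j+c_k\geq0$. For $n\geq7$ we may take arbitrary real
spinors, which gives $c\in\Gamma$.

Since the pair sums are non-negative, $\sigma_1>0$ unless $c=0$. From now on we
normalize $\sigma_1=1$ and set
\[
w_i=c_jc_k+\frac{c_i}\nu,\qquad
\Delta=\nu(\nu-3)\sigma_3+(\nu+1)\sigma_2 .
\]
Thus $\Delta$ is the cubic in (\ref{main}). Direct expansion gives
\begin{equation}\label{w}
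\sigma_1(w)=\sigma_2+\frac1\nu,\qquad \sigma_2(w)=\frac\Delta{\nu^2}.
\end{equation}
If $z_1+z_2+z_3=0$, then $(z_2-z_3)-(z_3-z_1)=-3z_3$, and cyclically. Completing
the square therefore gives
\begin{equation}\label{square}
\sum_ic_i|\chi+z_j-z_k|^2=\Big|\chi+\sum_ic_i(z_j-z_k)\Big|^2
+9\sum_ic_jc_k|z_i|^2 .
\end{equation}
For kind (b), formulas (\ref{b}) and (\ref{square}) yield
\begin{equation}\label{Tb}
T=\frac12\sum_r\Big|\chi_r+\sum_ic_i(a_{rj}-a_{rk})\Big|^2
+\frac92\sum_{r,i}w_i|a_{ri}|^2 .
\end{equation}

Take pairwise independent real spinors, and the real one-form
$v(\xi\bar\eta)=\ii(\xi^0\bar\eta^1-\xi^1\bar\eta^0)$. Then $|a_{ri}|=|p_i|$ for
every $r$. The tensor $G^0$ corresponds to an arbitrary complex spinor
$\chi_{(ABC)C'}$. The four symmetrized products of three of the $\xi_r$ form a
basis of the cubics, by Lagrange interpolation. Hence $\chi_1,\dots,\chi_4$ can be
prescribed freely, and we choose them to cancel the first sum in (\ref{Tb}).
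This leaves $T=18\sum w_ip_i^2$, for any non-zero real $p_i$ with zero sum. By
continuity $w\in\Gamma$, and (\ref{w}) gives $\Delta\geq0$. All the conditions
in (\ref{main}) are therefore necessary.

\subsection{Sufficiency of the conditions}
Assume (\ref{main}), again with $\sigma_1=1$. In every case $c_j+c_k\geq0$, and
$c\in\Gamma$ when $n\geq7$. We first check that
\begin{equation}\label{hyp}
w\in\Gamma,\qquad \Delta\geq0,\qquad x_i:=1+\nu c_i\geq0 .
\end{equation}
For $n=6$ we have $w_i=(c_i+c_j)(c_i+c_k)\geq0$, so $w\in\Gamma$ and
$\Delta\geq0$. For $n=7$ we have
$\Delta=\sigma_2+2(c_1+c_2)(c_2+c_3)(c_3+c_1)\geq0$. For $n=8$ we have
$\Delta=4\sigma_2\geq0$, and for $n\geq9$ the inequality $\Delta\geq0$ is assumed.
So (\ref{w}) gives $w\in\Gamma$ for all $n\geq7$. Finally,
\[
(c_j+c_k)\,x_i=\nu(w_j+w_k)\geq0 .
\]
This gives $x_i\geq0$ when $c_j+c_k>0$. Otherwise $c_i=1$ and $x_i>0$.

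Four of the six kinds are now immediate. Kind (b) is non-negative by (\ref{Tb})
and $w\in\Gamma$. Kind (d) is non-negative by (\ref{d}), because
\[
T=\tfrac12\sum_i(c_j+c_k)(B_j+B_k-B_i).
\]
Kinds (e) and (f) occur only for $n\geq7$, and are non-negative because
$c\in\Gamma$.

\medskip\noindent{\it Kind (a).} Apply (\ref{square}) to (\ref{a}) with
$z_i=-\mu p_i/3$, and drop the completed square. With
$x_i'=(\nu-3)c_jc_k+1-c_i$ this gives
\begin{equation}\label{Ta}
mT\geq4\mu^2\sum_iw_iP_i
+\sum_i\Big[x_i|f_i|^2+2(c_k-c_j)\re(f_i\mu\bar\pi_i)+x_i'|\mu\pi_i|^2\Big].
\end{equation}
The first sum is non-negative because $w\in\Gamma$. Each square bracket is a
Hermitian form in $(f_i,\mu\pi_i)$. Using
$(c_j-c_k)^2=(1-c_i)^2-4c_jc_k$, its determinant is
\[
x_ix_i'-(c_j-c_k)^2=\nu(\nu-3)\sigma_3+(\nu+1)\big[c_jc_k+c_i(1-c_i)\big]=\Delta .
\]
By (\ref{hyp}) the bracket is non-negative if $x_i>0$. If $x_i=0$, the same
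identity forces $c_j=c_k=(\nu+1)/(2\nu)$. Then
$x_i'=(\nu^2-1)(\nu+3)/(4\nu^2)\geq0$, and the bracket is again non-negative.

\medskip\noindent{\it Kind (c).} For $n=6$ we have $\mu=0$, so
$T=\sum(c_j+c_k)|f_i|^2\geq0$. Let $n\geq7$. If some $c_j+c_k=0$, then
$\sigma_2=-c_j^2\geq0$ forces $T=B_i$, which is non-negative by (\ref{c}).
Otherwise $1-c_i>0$ for every $i$. Minimizing
$c_k|f_i+\mu\pi_i|^2+c_j|f_i-\mu\pi_i|^2$ over $f_i$ gives
\[
T\geq4\mu^2\sum_i\Lambda_iP_i,\qquad
\Lambda_i=\frac{c_jc_k}{1-c_i}+\frac{2c_i}{\nu-1}.
\]
Multiplying out verifies the identities
\[
\Lambda_i=c_i+\frac{\sigma_2}{1-c_i}\quad(\nu=2),\qquad
\Lambda_i=\frac1{(\nu-1)^2}\Big[\nu(\nu-3)w_i+\frac\Delta{1-c_i}\Big]
\quad(\nu\geq3).
\]
In both cases $\Lambda$ is an element of $\Gamma$ plus a non-negative triple, so
$T\geq0$. This completes the proof of Theorem 1. $\square$

\subsection{Examples}
The tensor $S'=B_2+B_3-2B_1$ has the same index symmetries as $S$, and it is
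non-zero exactly when $n\geq6$. It provides a working version of the idea
in~\cite{So2016}. For $B+sS'$ we have $c=(1-2s,s,s)$, and
\[
\sigma_2=s(2-3s),\qquad
\Delta=s\,(\nu+1-2\nu s)\big(2+(\nu-3)s\big).
\]
By Theorem 1, $B+sS'$ is dominant precisely for
\begin{equation}\label{range}
0\leq s\leq s_n,\qquad s_6=1,\qquad s_7=\frac23,\qquad
s_n=\frac{n-4}{2(n-5)}\quad(n\geq8).
\end{equation}
Non-negative combinations of permutations reach only $s=\frac12$, and
$s_n>\frac12$ in every dimension. For instance,
\[
B_{\alpha\lambda\beta\sigma}+B_{\alpha\sigma\beta\lambda}
-B_{\alpha\beta\lambda\sigma}
\]
is dominant in six dimensions. As a direct check of (\ref{range}), the Weyl
tensor (\ref{test}) has $B(l,l,l',l')=(n-4)B(l,l',l,l')>0$. It attains the
endpoint for $n=6$ and for all $n\geq8$.

Next take $c=(-1,1+t,1+t^{-1})$ with $t>0$. Then $\sigma_1>0$, $\sigma_2=0$ and
$\sigma_3<0$, so this tensor is dominant exactly when $n\leq8$. Minimizing over
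$t$ shows that the Ptolemy-type inequality
\[
\sqrt{B(u,v,w,z)}\leq\sqrt{B(u,w,v,z)}+\sqrt{B(u,z,v,w)}
\]
holds for all Weyl tensors and all future causal vectors if and only if
$n\leq8$.

Finally, (\ref{hyp}) gives $c_i\geq-\sigma_1/(n-5)$. The combinations that are
dominant in all dimensions at once are therefore exactly those with
non-negative coefficients.

\section{Conclusion}
We have found every dominant rank four tensor that is built from the metric
and is quadratic in the Weyl tensor. In four and five dimensions there is only
the Bel-Robinson tensor. In four dimensions $B+sS$ fails to be dominant wherever
it differs from $B$, so the parameter $s$ cannot be adjusted to the physical
system. From six dimensions on there are further options, given exactly by
(\ref{main}). Each has the same energy density $T(t,t,t,t)$ and momentum density
$T(\cdot,t,t,t)$ as $\sigma_1B$. Each is also divergence free in vacuum, because
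$B$ is~\cite{Senovilla,JSS}. Dominance alone thus implies conservation and fixes
the energy-momentum up to scale, while for $n\geq6$ it leaves a two-parameter
freedom in the stresses. Weaker requirements, imposed for one observer after
integration over a small sphere as in~\cite{So2018}, are a separate question and
are not decided here.

\end{document}
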